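\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tg}{T_{\mathrm{gel}}}
\begin{document}

\title[Instantaneous gelation]{Instantaneous gelation in coagulation: the exact threshold and the exact time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coagulation kernels growing like a superlinear function $a$ of the larger size are considered. Instantaneous gelation is shown to occur in Smoluchowski's equation when $\liminf_{R\to\infty}\int_R^{e^R}dx/a(x)=0$. In the opposite case, each exponentially decaying initial condition gives rise to a unique local solution, which conserves mass. For the Marcus--Lushnikov process with total mass $N$ and $a(x)=x^\nu$, the gelation time is shown to be equivalent to $t_*(\log N)^{1-\nu}$ with an explicit constant $t_*$. This proves a conjecture of Malyshkin and Goodman in a sharp form. In addition, the critical sol state conjectured by Jeon is established for a class of kernels including the logarithmic ones, while his criterion for it is shown to fail in general. The proofs rest on weights transported along characteristic curves and on a weighted $L^1$-estimate.
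\end{abstract}

\maketitle

\section{Introduction}

Particles that stick together on contact are met in polymer chemistry, in the growth of cloud droplets, and in the accretion of planetesimals. In the mean-field description, the density $c(t,x)$ of particles of size $x$ at time $t$ solves Smoluchowski's equation
\begin{equation}\label{sce}
\partial_t c=Q(c),\qquad c(0)=c_0\ge 0,
\end{equation}
where
\[
Q(c)(x)=\frac12\int_{y<x}K(x-y,y)c(x-y)c(y)\,dy-c(x)\int K(x,y)c(y)\,dy .
\]
The symmetric kernel $K$ is the rate of merging, and the two terms count the mergers that create and destroy a particle of size $x$. Sizes range over a set $\mathcal V$, which is either $(0,\infty)$ with Lebesgue measure or $\{1,2,\dots\}$ with counting measure. The finite system behind \eqref{sce} is the Marcus--Lushnikov process. It consists of clusters of integer sizes with total mass $N$, each pair of sizes $i,j$ merging at rate $K(i,j)/N$. We refer to \cite{Aldous,BLL} for background.

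Mergers preserve mass, but solutions to \eqref{sce} may lose mass to infinite sizes, a phenomenon called gelation. Mass-conserving solutions exist globally if $K\le C(1+x+y)$ \cite{BallCarr,BLL}, and locally if $K\le C(1+x)(1+y)$ and $c_0$ has a second moment \cite{Norris}. When $K$ grows like $x^\nu$, $\nu>1$, in the larger size $x$, gelation is instead \emph{instantaneous}. This was predicted by van Dongen \cite{vanDongen} and proved by Carr and da Costa \cite{CdC}, see also \cite[Section~9.2]{BLL}. Cristian, Niethammer and Vel\'azquez \cite{CNV} recently extended it to kernels vanishing on the diagonal. Exponents $\nu>1$ arise in gravitational clustering and in the onset of rain \cite{BCSZ}. Two questions have remained open.

The first is where instantaneous gelation begins. Jeon \cite{Jeon99} proved that the particle system gels instantaneously and completely if $K(i,j)\ge ij\,\psi(i,j)$ with $\psi$ increasing and $\sum_j1/(j\psi(i,j))<\infty$. For kernels growing faster than $ij$ with $\sum_{i,j}1/K(i,j)=\infty$, he conjectured a \emph{critical sol state}: the gelation time is positive and finite, and gelation is complete afterwards. For $K(i,j)=a(i)a(j)$, this places the threshold at the Osgood condition $\int^\infty dx/a(x)=\infty$. As far as we know, the existing constructions of mass-conserving solutions do not reach such kernels.

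The second question is how long a finite system takes to gel. On the basis of simulations and simplified models, Malyshkin and Goodman \cite{MG} conjectured that this time behaves like a negative power of $\log N$ when $\nu>1$. They computed the probability of early runaway for a single particle growing in a frozen bath, which is also the ``lucky droplet'' model of cloud physics \cite{KS,Wilkinson}. For the full process, Rezakhanlou \cite{Rez} proved upper bounds by negative powers of $\log N$. We know of no matching lower bound.

This article answers both questions. The starting point is the work of Giri, Lauren\c{c}ot and Si \cite{GLS} on the growth-coagulation equation $\partial_tc+\partial_x(gc)=Q(c)$, where the growth term is handled along its characteristic curves and solutions are compared in a weighted $L^1$-norm. Equation \eqref{sce} contains a hidden growth term, since a large particle sweeps up the small ones at speed $g(x)=\int_{y\le x}yK(x,y)c(y)\,dy$. We transport the \emph{weight} along the characteristics of this growth, which cancels the superlinear part of $K$. For the exact time scale, we use the characteristics of a Hamilton--Jacobi equation which also records the fluctuations of the growth. Norms that weaken with time are familiar from the abstract Cauchy--Kovalevskaya theorem \cite{Nishida}, and supermartingales built on Hamilton--Jacobi equations are standard in large deviation theory \cite{FK}.

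Section~\ref{sec:main} contains the assumptions and the three theorems. The characteristics and the weights are studied in Section~\ref{sec:char}. The two halves of the criterion are proved in Sections~\ref{sec:inst} and~\ref{sec:exist}. The time scale is computed in Section~\ref{sec:time}, and Section~\ref{sec:sol} deals with the critical sol state.

\section{Assumptions and main results}\label{sec:main}

\begin{assumption}\label{ass:a}
The kernel $K$ is non-negative, measurable and symmetric on $\mathcal V^2$, and $a(x)=x\ell(x)$, where $\ell:[0,\infty)\to[1,\infty)$ is continuous, non-decreasing and unbounded.
\end{assumption}

We compare $K$ with $a$ through the bounds
\begin{align}
K(x,y)&\ge a(x)\,b_-(y), && y\le x,\label{low}\\
K(x,y)&\le a(1+x)\,b_+(y), && y\le x.\label{up}
\end{align}
Here $b_\pm$ are positive and continuous on $(0,\infty)$, and $b_+(y)\le C(1+y)^q$ for some $q\ge1$. We set $M_n(f):=\int x^nf(x)\,dx$ and
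\[
\tau:=\liminf_{R\to\infty}\int_R^{e^R}\frac{dx}{a(x)}\in[0,\infty].
\]

\begin{definition}
Let $0\le c_0\in L^1(\mathcal V,(1+x)dx)$. A solution to \eqref{sce} on $[0,T]$ is a non-negative measurable function $c$ such that, for each $R>0$,
\[
\int_0^T\int_{x\le R}\int K(x,y)c(s,x)c(s,y)\,dy\,dx\,ds<\infty
\]
and $c(t)=c_0+\int_0^tQ(c(s))\,ds$ in $L^1(\mathcal V\cap(0,R])$ for all $t\in[0,T]$. It is mass-conserving if $M_1(c(t))=M_1(c_0)$ on $[0,T]$.
\end{definition}

Put $\tilde\phi(x,y):=\phi(x+y)-\phi(x)-\phi(y)$. If $\phi(t,x)$ is bounded, uniformly Lipschitz continuous in $t$, and zero for large $x$, then $\int\phi c\,dx$ is absolutely continuous and
\begin{equation}\label{weak}
\frac{d}{dt}\int\phi c\,dx=\int\partial_t\phi\,c\,dx+\frac12\iint K\tilde\phi\,c(x)c(y)\,dy\,dx .
\end{equation}
If $\psi\ge0$ is subadditive in $x$, then $\phi=\psi\chi_{(0,R]}$ satisfies $\tilde\phi\le\tilde\psi\chi_{\{x+y\le R\}}\le0$. Letting $R\to\infty$ shows first that $M_0(c)$ and $M_1(c)$ are non-increasing. It then shows that, for such $\psi$ with $\psi+|\partial_t\psi|\le C(1+x)$,
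\begin{equation}\label{sub}
\frac{d}{dt}\int\psi c\,dx\le\int\partial_t\psi\,c\,dx+\frac12\iint K\tilde\psi\,c(x)c(y)\,dy\,dx ,
\end{equation}
in the sense that the inequality holds after integration between any two times.

\begin{theorem}\label{thm:crit}
Let Assumption~\ref{ass:a} hold.
\begin{enumerate}[label=(\alph*)]
\item Suppose \eqref{low} and $\tau=0$. Then every solution with $c_0\neq0$ satisfies $M_1(c(t))<M_1(c_0)$ for all $t>0$.
\item Suppose \eqref{up} and $\tau>0$, and let $\int e^{\theta_0x}c_0(x)\,dx<\infty$ for some $\theta_0>0$. Then there is $T_0>0$ such that \eqref{sce} has exactly one solution on $[0,T_0]$, and this solution is mass-conserving.
\end{enumerate}
\end{theorem}

Since $\tau>0$ forces $a(x)\le C(1+x)^2$ by Lemma~\ref{lem:char}, the theorem decides the question for every kernel comparable to $a(x)+a(y)$ or to $a(x)a(y)$. For $\ell(x)=\log^\lambda(e+x)$, we have $\tau=\infty$ if $0<\lambda\le1$ and $\tau=0$ if $\lambda>1$.

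\begin{remark}\label{rem:osgood}
The threshold is not the Osgood condition. Define $\ell_*=1$ on $[0,e]$ and $\ell_*(e^x)=x\ell_*(x)$ for $x\ge1$, so that $\ell_*(x)=\log x\cdot\log\log x\cdots$ is the product of all iterated logarithms exceeding one. For $a_*(x)=x\ell_*(x)$, differentiation in $R$ shows that $\int_R^{e^R}dx/a_*=1$ for all $R\ge1$. Thus $a_*$ has $\tau=1$, and $F(x):=\int_1^{\max\{x,1\}}dz/a_*(z)\to\infty$. The function $a=(1+F)a_*$ then satisfies
\[
\int_1^R\frac{dx}{a}=\log(1+F(R))\to\infty,\qquad \int_R^{e^R}\frac{dx}{a}\le\frac1{1+F(R)}\to0 .
\]
\end{remark}

We turn to the Marcus--Lushnikov process. Let $Nc_i^N(t)$ be the number of clusters of size $i$, so that $\sum_iic^N_i=1$. We always assume that the initial state is deterministic, that it has no cluster larger than a fixed integer $J$, and that $c_i^N(0)\to c_{0,i}$ as $N\to\infty$. Let $L_N(t)$ be the largest size and $\mu^N_R(t):=\sum_{i>R}ic_i^N(t)$. Both are non-decreasing in $t$. As in \cite{AIM,Jeon98,Rez}, gelation is measured by the times
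\[
\zeta_N(R,\alpha):=\inf\{t:\mu_R^N(t)\ge\alpha\},\qquad \Theta_N(\alpha):=\inf\{t:L_N(t)\ge\alpha N\}.
\]

\begin{assumption}\label{ass:pow}
There are $\nu>1$, $q\ge0$ and $k,\kappa>0$ such that
\begin{enumerate}[label=(\roman*)]
\item $K(i,j)\le k\,i^\nu j^q$ for $j\le i$, and $K(i,j)\ge\kappa\, i^\nu$ for $j\le i/2$;
\item $b_j:=\lim_{i\to\infty}K(i,j)/i^\nu$ exists for each $j\le J$;
\item $\sum_jK(i,j)c_{0,j}>0$ for each $i\ge1$.
\end{enumerate}
\end{assumption}

Under this assumption we define
\[
h(p):=\sum_{j\le J}b_jc_{0,j}\,(e^{jp}-1),\qquad 
t_*:=\frac{(\nu-1)^{\nu-1}}{\nu^\nu}\left(\int_0^\infty\frac{dp}{h(p)^{1/\nu}}\right)^{\nu}\in(0,\infty).
\]

\begin{theorem}\label{thm:time}
Let Assumption~\ref{ass:pow} hold.
\begin{enumerate}[label=(\alph*)]
\item For $t<t_*$ there is $M$ such that $\PP\big(L_N(t(\log N)^{1-\nu})\le M\log N\big)\to1$.
\item For $\alpha\in(0,1)$, $(\log N)^{\nu-1}\zeta_N(\log N,\alpha)\to t_*$ in probability.
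\item If $K(i,j)\ge\kappa\, i^\nu$ for all $j\le i$, then $(\log N)^{\nu-1}\Theta_N(\alpha)\to t_*$ in probability for all $\alpha\in(0,1]$.
\end{enumerate}
\end{theorem}

For instance, let $K(i,j)=(ij)^\nu$ or $K(i,j)=i^\nu+j^\nu$, and start from $N$ monomers. Then $h(p)=e^p-1$, and the system collapses to a single cluster at a time equivalent to
\[
(\nu-1)^{\nu-1}\left(\frac{\pi}{\nu\sin(\pi/\nu)}\right)^{\nu}(\log N)^{1-\nu}.
\]
To leading order, this is the time at which the single-particle runaway probability of \cite{MG} reaches $1/N$. Parts (a) and (b) also cover the rain kernel $(i^{1/3}+j^{1/3})^2|i^{2/3}-j^{2/3}|$, with $\nu=4/3$ and $b_j=1$, as soon as $c_0$ charges two sizes.

For the last result, let $\Tg$ be the supremum of the times $T\ge0$ for which the discrete equation \eqref{sce} has a mass-conserving solution on $[0,T]$ starting from $(c_{0,i})_{i\ge1}$.

\begin{theorem}\label{thm:sol}
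Let Assumption~\ref{ass:a} hold, let $\kappa\,a(i)a(j)\le K(i,j)\le k\,a(i)a(j)$ for some $k,\kappa>0$, and let $\alpha\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $\tau=0$, then $\Theta_N(\alpha)\to0$ in probability.
\item If $\tau>0$, then $0<\Tg\le1/\kappa$, and there is $T_0>0$ such that $\PP(T_0\le\Theta_N(\alpha)\le\Tg+\epsilon)\to1$ for all $\epsilon>0$. Moreover, $\Theta_N(\alpha)-\Theta_N(\alpha')\to0$ in probability for all $\alpha'\in(0,1)$.
\item If
\begin{equation}\label{reg}
\tau=\infty\quad\text{and}\quad\sup_{x\ge0}\ell(x^2)/\ell(x)<\infty,
\end{equation}
then $\Theta_N(\alpha)\to\Tg$ in probability. For each $T<\Tg$, the solution $c$ to \eqref{sce} on $[0,T]$ is unique, and $\sup_{[0,T]}|c_i^N-c_i|\to0$ in probability for every $i$.
\end{enumerate}
If $\ell(x)/\log x\to\infty$, the value $\alpha=1$ is allowed as well.
\end{theorem}

Thus, for $K(i,j)=ij\,[\log(e+i)\log(e+j)]^\lambda$ with $0<\lambda\le1$, the mass fraction of the largest cluster jumps from $0$ to $1$ at a deterministic time $\Tg\in(0,\infty)$. This is the critical sol state. On the other hand, part (a) and Remark~\ref{rem:osgood} give a product kernel with $\sum1/K=\infty$ that gels instantaneously and completely. When $\tau>0$ but \eqref{reg} fails, we do not identify the limit of $\Theta_N(\alpha)$.

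\section{Characteristic curves and transported weights}\label{sec:char}

\subsection{Characteristic curves}
For $x>0$, the solution to $\partial_\sigma X=a(X)$, $X(0,x)=x$, is given by
\[
\int_x^{X(\sigma,x)}\frac{dz}{a(z)}=\sigma .
\]
It is defined for all $\sigma\le0$, and for all $\sigma\in\mathbb R$ if $\tau>0$. As $\ell$ is non-decreasing,
\begin{equation}\label{Xlow}
X(\sigma,x)\ge xe^{\sigma\ell(x)}\quad\text{for either sign of }\sigma .
\end{equation}

\begin{lemma}\label{lem:char}
\begin{enumerate}[label=(\alph*)]
\item For each $\theta>0$, $\tau=\liminf_{R\to\infty}\int_R^{e^{\theta R}}dz/a(z)$.
\item If $0\le\sigma<\tau$, then $X(-\sigma,x)/\log x\to\infty$ as $x\to\infty$, and $a(x)\le C(1+x)^2$.
\item Under \eqref{reg}, $X(-\sigma,x)^\gamma/\log x\to\infty$ for all $\sigma\ge0$ and $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $|\int_R^{\theta R}dz/a|\le|\log\theta|/\ell(\min\{1,\theta\}R)\to0$. By (a), for any $A>0$ we have $\int_{A\log x}^xdz/a>\sigma$ for large $x$, that is, $X(-\sigma,x)>A\log x$. Also $\int_R^{e^R}dz/a\le R/\ell(R)$, so $\tau>0$ gives $\ell(R)\le CR$ for large $R$. This proves (b). Under \eqref{reg}, the substitution $z\mapsto z^2$ gives $\int_{R^2}^{S^2}dz/a\ge C^{-1}\int_R^Sdz/a$ for $R<S$. Applying this $n$ times, starting from $S=e^R$, we find $X(-\sigma,x)\ge(2^{-n}\log x)^{2^n}$ for large $x$. As $n$ is arbitrary, (c) follows.
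\end{proof}

\subsection{Weights}
Assume \eqref{up} and $\tau>0$. The function $\bar a(x):=\int_0^{2x}\ell(z)\,dz$ is convex and $C^1$, satisfies Assumption~\ref{ass:a}, and obeys $a(x)\le\bar a(x)\le a(2x)$. Replacing $a$ by $\bar a$ preserves \eqref{up} and at worst halves $\tau$. Under \eqref{reg}, $\bar a$ is comparable to $a$ and satisfies \eqref{reg} too. \emph{Whenever the weights below are used, we may and do assume that $a$ is convex and $C^1$.}

For $\sigma,x\ge0$, put $Y(\sigma,x):=X(-\sigma,1+x)$. Then
\[
\partial_\sigma Y+a(1+x)\partial_xY=0,\qquad\partial_xY(\sigma,x)=\exp\Big(-\int_0^\sigma a'(Y(s,x))\,ds\Big).
\]
Hence $Y$ is positive, decreasing in $\sigma$, and increasing and concave in $x$. Denoting size derivatives by primes, we have in particular $xY'\le Y$. For $\theta>0$, $\gamma\in(0,1]$ and $m:=4q+8$, we define
\[
I:=\theta Y^\gamma+m\log(1+Y),\qquad w:=e^I,\qquad u:=e^{I/2},
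\]
and
\[
\beta(\sigma,y):=y\,b_+(y)\,e^{yI'(\sigma,y)}.
\]

\begin{lemma}\label{lem:key}
For $f\in\{w,u\}$, $\sigma\ge0$ and $y\le x$,
\[
K(x,y)\,[f(\sigma,x+y)-f(\sigma,x)]\le\beta(\sigma,y)\,|\partial_\sigma f(\sigma,x)| .
\]
\end{lemma}

\begin{proof}
Since $I$ is increasing and concave in $x$, and $e^s-1\le se^s$,
\[
w(x+y)-w(x)\le w(x)\big(e^{yI'(x)}-1\big)\le y\,e^{yI'(y)}\,w'(x).
\]
The same bound holds for $u$. We conclude with \eqref{up} and $a(1+x)f'=|\partial_\sigma f|$.
\end{proof}

To close estimates with Lemma~\ref{lem:key}, the weight has to dominate $\beta$. We call $w$ \emph{admissible on $[0,\sigma_1]$} if
\begin{equation}\label{adm}
(1+y)^{2q+4}e^{yI'(\sigma,y)}\le Cw(\sigma,y),\qquad y\ge0,\ \sigma\in[0,\sigma_1].
\end{equation}
In that case there is $C_0>0$ such that
\begin{equation}\label{betaw}
\beta(\sigma,y)\le C_0\,\frac{w(\sigma,y)}{1+y},\qquad\sigma\in[0,\sigma_1].
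\end{equation}

\begin{lemma}\label{lem:adm}
The weight $w$ is admissible on $[0,\sigma_1]$ if $\gamma=1$ and $\sigma_1<\tau$. Under \eqref{reg}, it is admissible for all $\gamma\in(0,1)$ and $\sigma_1>0$.
\end{lemma}

\begin{proof}
We must show that $I-yI'\ge\frac m2\log(1+y)-C$. If $\gamma=1$, then
\[
I-yI'\ge\theta(Y-yY')+m\log(1+Y)-m,
\]
and the first two terms are non-negative. If $Y(\sigma,y)\ge\sqrt y$, the second term suffices. Otherwise $Y'(\sigma,y)\le y^{-1/2}$, and evaluating the tangent at $y$ at the point $\sqrt y$ gives
\[
Y(\sigma,y)-yY'(\sigma,y)\ge Y(\sigma,\sqrt y)-1\ge Y(\sigma_1,\sqrt y)-1 .
\]
The first term then suffices, by Lemma~\ref{lem:char}(b). If $\gamma<1$, we use $I-yI'\ge\theta(1-\gamma)Y(\sigma_1,y)^\gamma-m$ and Lemma~\ref{lem:char}(c).
\end{proof}

\section{Instantaneous gelation}\label{sec:inst}

Coagulation at once puts a mass of at least $e^{-CR}$ above the size $R$. This mass is then amplified as the particles grow, so they cannot grow beyond an exponential of $R$ while mass is conserved. The next two lemmas make this precise. Neither needs an upper bound on $K$.

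\begin{lemma}\label{lem:seed}
Let $c$ be a mass-conserving solution on $[0,T]$. Suppose that there are $\delta,\kappa>0$ with $\int_{y>\delta}K(x,y)c(t,y)\,dy\ge\kappa x$ for $x>\delta$ and $t\in[0,T]$. Then $f_n(t):=\int_{x>n\delta}xc(t,x)\,dx$ satisfies
\[
f_n(t)\ge f_1(0)\big(1-e^{-\kappa\delta t}\big)^{n-1},\qquad n\ge1,\ t\in(0,T].
\]
\end{lemma}

\begin{proof}
Mass conservation and \eqref{weak} with $\phi=x\chi_{(0,n\delta]}$ give
\[
f_n'=\int_{x\le n\delta}\int_{y>n\delta-x}xK(x,y)c(x)c(y)\,dy\,dx .
\]
Thus $f_1'\ge0$. For $n\ge2$, keeping only $x>(n-1)\delta$ and $y>\delta$ yields $f_n'\ge\kappa\delta(n-1)(f_{n-1}-f_n)$. The claimed lower bounds satisfy these relations with equality and vanish at $t=0$ for $n\ge2$. The result follows by induction.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $c$ be a mass-conserving solution on $[t_1,t_2]$, and let $R,v>0$ be such that $\int_{y\le R}yK(x,y)c(t,y)\,dy\ge v\,a(x)$ for $x>R$ and $t\in[t_1,t_2]$. Put $\xi(t):=X(v(t-t_1),R)$. As long as $\xi(t)$ is finite, the function $t\mapsto\int(x/\xi(t)-1)_+\,c(t,x)\,dx$ is non-decreasing.
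\end{lemma}

\begin{proof}
The function $\psi=\min\{x/\xi,1\}$ is subadditive, and $\tilde\psi(x,y)=-y/\xi$ for $y\le R\le\xi<x$. By \eqref{sub}, symmetry, and the monotonicity of $\ell$,
\begin{align*}
\frac d{dt}\int\psi c\,dx&\le-\frac{v\ell(\xi)}{\xi}\int_{x\le\xi}xc\,dx-\frac v\xi\int_{x>\xi}a(x)c\,dx\\
&\le-\frac{v\ell(\xi)}\xi M_1(c)=\frac d{dt}\frac{M_1(c)}\xi .
\end{align*}
It remains to note that $x/\xi-\psi=(x/\xi-1)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(a)]
As $M_1(c)$ is non-increasing, it is enough to show that $\tau>0$ if $c$ is mass-conserving on some $[0,T]$ with $T>0$. Choose $0<\delta<R_0$ with $\int_{(\delta,R_0]}c_0>0$. After reducing $T$, the integral $\int_{(\delta,R_0]}c(t)$ is bounded away from zero on $[0,T]$. By \eqref{low}, $K(x,y)\ge a(x)\min_{[\delta,R_0]}b_-$ for $x>\delta$ and $y\in(\delta,R_0]$, whichever of $x,y$ is larger. Hence there is $\kappa>0$ with
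\[
\int_{(\delta,R_0]}K(x,y)c(t,y)\,dy\ge\kappa\,a(x),\qquad x>\delta,\ t\in[0,T].
\]
Lemma~\ref{lem:seed} provides $C>0$ such that, for large $R$,
\[
\int\Big(\frac xR-1\Big)_+c(T/2,x)\,dx\ge\frac1{2R}\int_{x>2R}xc(T/2,x)\,dx\ge e^{-CR}.
\]
Lemma~\ref{lem:transport} applies on $[T/2,T]$ with $v=\kappa\delta$, and gives $e^{-CR}\le M_1(c_0)/\xi(t)$ as long as $\xi(t)$ is finite. So $\xi$ does not blow up, and $\xi(T)\le e^{2CR}$ for large $R$. This means that $\int_R^{e^{2CR}}dz/a\ge vT/2$, and $\tau>0$ by Lemma~\ref{lem:char}(a).
\end{proof}

\section{Local existence and uniqueness}\label{sec:exist}

In this section \eqref{up} holds, $\tau>0$, and $w$ is admissible on $[0,\sigma_1]$. For $1\le n\le\infty$ we put $K_n:=K\chi_{\{x\le n,\,y\le n\}}$. These kernels satisfy \eqref{up}, and $K_\infty=K$. The first estimate holds for every solution, whether or not it conserves mass.

\begin{lemma}\label{lem:apriori}
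Let $c$ be a solution with kernel $K_n$, let $0\le\sigma_0<\sigma_1$, $\Lambda>0$, and evaluate the weights at $\sigma=\sigma_0+\Lambda t\le\sigma_1$. Then $W_R(t):=\int_{x\le R}wc\,dx$ satisfies
\begin{equation}\label{WR}
W_R'\le\Big(\int_{y\le R}\beta c\,dy-\Lambda\Big)\int_{x\le R}|\partial_\sigma w|\,c\,dx .
\end{equation}
In particular, if $W^0:=\int w(\sigma_0)c(0)\,dx<\infty$ and $\Lambda=C_0(W^0+1)$, then $\int wc(t)\,dx\le W^0$.
\end{lemma}

\begin{proof}
For $\phi=w\chi_{(0,R]}$ and $y\le x$, we have $\tilde\phi(x,y)\le[w(x+y)-w(x)]\chi_{(0,R]}(x)$. So \eqref{WR} follows from \eqref{weak}, symmetry and Lemma~\ref{lem:key}. By \eqref{betaw}, the bracket in \eqref{WR} is at most $C_0W_R-\Lambda$. With the stated $\Lambda$, the function $W_R$ is therefore non-increasing as long as $W_R\le W^0+1$. Thus $W_R\le W^0$, and we let $R\to\infty$.
\end{proof}

The next lemma follows the weighted $L^1$-computation of \cite[Section~5]{GLS}, with a moving weight.

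\begin{lemma}\label{lem:stab}
Let $0\le\sigma_0<\sigma_1$, $W>0$ and $n\le n_1,n_2\le\infty$. For $i=1,2$, let $c_i$ be a solution on $[0,T]$ with kernel $K_{n_i}$ such that $\int w(\sigma_0)c_i(t)\,dx\le W$ on $[0,T]$. Then $E:=c_1-c_2$ satisfies
\[
\int u(\sigma_1)|E(t)|\,dx\le C\Big(\int u(\sigma_0)|E(0)|\,dx+\frac1n\Big),\qquad t\le\min\Big\{T,\frac{\sigma_1-\sigma_0}{C_0W}\Big\},
\]
with $C$ independent of $n,n_1,n_2$.
\end{lemma}

\begin{proof}
We evaluate the weights at $\sigma=\sigma_0+C_0Wt$. By \eqref{adm}, we have $(1+y)^{q+2}e^{yI'(y)/2}\le Cu(y)$. In particular, $(1+x)a(1+x)\le Cu(x)$ by Lemma~\ref{lem:char}(b). For $y\le x$, concavity gives $u(x+y)\le u(x)e^{yI'(y)/2}$. Hence
\begin{equation}\label{Ku}
K(x,y)u(x+y)\le C\,\frac{w(x)u(y)}{1+x},\qquad K(x,y)u(y)\le Cu(x)w(y),\qquad y\le x .
\end{equation}
The first bound shows that both parts of $Q(c_i)$ are bounded in $L^1(u\,dx)$, and that replacing $K_{n_i}$ by $K$ changes them by at most $C/n$ in this space. Also $|\partial_\sigma u|\le Cw$, since $I'$ is bounded. We may thus multiply the equation for $E$ by $u\,\mathrm{sign}(E)$ and integrate. With $\bar c:=(c_1+c_2)/2$, we obtain
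\begin{align*}
\frac d{dt}\int u|E|\,dx\le{}&-C_0W\int|\partial_\sigma u|\,|E|\,dx+\frac Cn\\
&+\iint K(x,y)\,[u(x+y)-u(x)+u(y)]\,|E(x)|\,\bar c(y)\,dy\,dx .
\end{align*}
For $y\le x$, Lemma~\ref{lem:key}, \eqref{betaw} and \eqref{Ku} give
\[
K(x,y)\,[u(x+y)-u(x)+u(y)]\le C_0w(y)|\partial_\sigma u(x)|+Cu(x)w(y).
\]
For $y>x$, the left-hand side is at most $2K(x,y)u(x+y)\le Cu(x)w(y)$. As $\int w\bar c\,dy\le W$, the terms with $\partial_\sigma u$ cancel, and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(b)]
Take $\gamma=1$, $\theta=\theta_0/2$ and $\sigma_1\in(0,\tau)$. Then $w$ is admissible and $\int w(0)c_0\,dx<\infty$. For finite $n$ the kernel $K_n$ is bounded, and the classical fixed point argument gives a global mass-conserving solution $c_n$ starting from $c_0$, see \cite{BLL} or the proof of \cite[Theorem~4.1]{GLS}. By Lemma~\ref{lem:apriori}, $\int w(\sigma_1/2)c_n(t)\,dx$ is bounded uniformly in $n$ on an interval independent of $n$. By Lemma~\ref{lem:stab}, $(c_n)$ is a Cauchy sequence in $C([0,T_0];L^1(u(\sigma_1)dx))$ for some $T_0>0$. Since $K(x,y)\le Cu(\sigma_1,x)u(\sigma_1,y)$ and $x\le Cu(\sigma_1,x)$, the limit is a mass-conserving solution. Any solution on $[0,T_0]$ obeys the same bound from Lemma~\ref{lem:apriori}, so Lemma~\ref{lem:stab} with $n=\infty$ gives uniqueness.
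\end{proof}

\section{The gelation time for power-law kernels}\label{sec:time}

\subsection{Two facts on the particle system}
These hold for any kernel. With $\pi_{i,j}:=c_i^N(c_j^N-\delta_{ij}/N)$, we have
\begin{equation}\label{mart}
c_i^N(t)=c_i^N(0)+\int_0^t\Big[\frac12\sum_{j<i}K(i-j,j)\pi_{i-j,j}-\sum_jK(i,j)\pi_{i,j}\Big]ds+\mathcal M_i(t),
\end{equation}
where the $\mathcal M_i$ are martingales. There are fewer than $N$ jumps, and each changes $c^N$ by a vector of squared Euclidean norm at most $5/N^2$. So $\sum_i\EE\mathcal M_i(t)^2\le5/N$, and Doob's inequality gives
\begin{equation}\label{GN}
\PP(G_N)\to1,\qquad G_N:=\Big\{\sup_{i,t}|\mathcal M_i(t)|\le N^{-1/4}\Big\}.
\end{equation}
Next, let $f(s,x)\ge0$ be $C^1$ in $s$ and non-decreasing in $x$. Then the drift of $\sum_xf(s,x)c^N_x(s)$ is at most
\begin{equation}\label{drift}
\sum_xc^N_x\Big(\partial_sf(s,x)+\sum_{y\le x}K(x,y)\,[f(s,x+y)-f(s,x)]\,c^N_y\Big).
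\end{equation}

In the rest of this section Assumption~\ref{ass:pow} holds and $r:=\log N$. Note that $b_j\ge\kappa$, so that $h(p)\ge\kappa p$.

\subsection{No early gelation}
For $P>0$, put
\[
\Gamma(p):=\int_p^Ph(z)^{-1/\nu}dz,\qquad t_P:=(\nu-1)^{\nu-1}\nu^{-\nu}\,\Gamma(0)^\nu .
\]
Then $t_P\to t_*$ as $P\to\infty$.

\begin{lemma}\label{lem:HJ}
There is $\Phi\in C^1([0,\infty)^2)$, concave in $x$, with $\Phi(t,0)=0$, $0<\partial_x\Phi\le P$ and
\[
\partial_t\Phi+x^\nu h(\partial_x\Phi)=0 .
\]
It satisfies $\Phi(t\lambda^{1-\nu},\lambda x)=\lambda\Phi(t,x)$ and $\Phi(t,\infty)=(t_P/t)^{1/(\nu-1)}$ for $t,\lambda>0$.
\end{lemma}

\begin{proof}
The function $H:=h^{-(\nu-1)/\nu}\,\Gamma$ maps $(0,P]$ onto $[0,\infty)$, and
\[
\nu hH'=-(\nu-1)h'H-\nu<0 .
\]
Define $p(t,x)$ by $H(p)=\nu tx^{\nu-1}$. This is the value carried by the characteristics $\dot x=x^\nu h'(p)$, $\dot p=-\nu x^{\nu-1}h(p)$ issued from $p=P$. It is non-increasing in $x$, and
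\[
\partial_tp+\partial_x\big(x^\nu h(p)\big)=\frac{x^{\nu-1}}{H'}\big[\nu+\nu hH'+(\nu-1)h'H\big]=0 .
\]
So $\Phi(t,x):=\int_0^xp(t,z)\,dz$ solves the equation and has the stated scaling. Finally,
\begin{align*}
\Phi(t,\infty)&=\int_0^P\Big(\frac{H(p)}{\nu t}\Big)^{\frac1{\nu-1}}dp=(\nu t)^{-\frac1{\nu-1}}\int_0^P|\Gamma'|\,\Gamma^{\frac1{\nu-1}}\,dp\\
&=(\nu t)^{-\frac1{\nu-1}}\,\frac{\nu-1}\nu\,\Gamma(0)^{\frac\nu{\nu-1}} .\qedhere
\end{align*}
\end{proof}

Fix $t,M,P,\epsilon>0$ and $0<\eta\le\epsilon\kappa/k$. Write $T:=tr^{1-\nu}$ and $\Phi_s(x):=\Phi((1+2\epsilon)s,x)$, and define
\begin{gather*}
W(s):=\sum_xx^{q+2}e^{\Phi_s(x)}c_x^N(s),\qquad D(s):=\sum_yy^{q+1}e^{y\Phi_s'(y)}\big(c_y^N(s)-c_{0,y}\big)_+,\\
S:=\min\big\{T,\ \inf\{s:L_N(s)>Mr\text{ or }D(s)\ge\eta\}\big\}.
\end{gather*}
Since $c^N$ and $c_0$ both have unit mass,
\begin{equation}\label{bath}
\mu^N_J\le D\qquad\text{and}\qquad c^N_j\ge c_{0,j}-D\quad\text{for all }j.
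\end{equation}

\begin{lemma}\label{lem:stop}
We have $\sup_N\EE\,W(S)<\infty$ and $\PP(D(S)\ge\eta)\to0$.
\end{lemma}

\begin{proof}
Let $s<S$, $f(s,x):=x^{q+2}e^{\Phi_s(x)}$ and $p:=\Phi_s'(x)$. For $y\le x$, concavity gives $p\le\Phi_s'(y)$ and
\[
\frac{f(s,x+y)}{f(s,x)}-1\le\Big(1+\frac yx\Big)^{q+2}e^{yp}-1\le(e^{yp}-1)+2^{q+2}\,\frac yx\,e^{yp}.
\]
We use $c_y^N\le c_{0,y}+(c_y^N-c_{0,y})_+$ and $e^{yp}-1\le ype^{yp}$. By Assumption~\ref{ass:pow}(i)--(ii) and $p\le P$,
\begin{align*}
\sum_{y\le x}K(x,y)(e^{yp}-1)c_y^N&\le(1+\epsilon)x^\nu h(p)+C+kx^\nu pD\\
&\le(1+2\epsilon)x^\nu h(p)+C .
\end{align*}
Here $C$ accounts for the finitely many $x$ such that $K(x,y)>(1+\epsilon)b_yx^\nu$ for some $y\le J$. Similarly,
\[
\sum_{y\le x}K(x,y)\,\frac yx\,e^{yp}c_y^N\le kx^{\nu-1}\big(J^qe^{JP}+\eta\big).
\]
By Lemma~\ref{lem:HJ}, $\partial_sf=-(1+2\epsilon)x^\nu h(p)f$. All sizes are at most $Mr$ before $S$, so \eqref{drift} bounds the drift of $W$ by $C(Mr)^{\nu-1}W$. Therefore $\EE\,W(S)\le W(0)\exp(CM^{\nu-1}t)$, which is bounded in $N$.

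For fixed $y$, the gain term in \eqref{mart} is bounded, and $T\to0$. So $(c^N_y(S)-c_{0,y})_+\to0$ uniformly on $G_N$. Since $y\Phi_s'(y)\le\Phi_s(y)$, the sizes $y>R$ contribute at most $W(S)/R$ to $D(S)$. Thus $\limsup_N\PP(D(S)\ge\eta)\le C/(\eta R)$ for every $R$.
\end{proof}

\begin{proposition}\label{prop:early}
If $0<t<t_*$, then $\mu^N_J(tr^{1-\nu})\to0$ in probability, and there is $M$ such that $\PP(L_N(tr^{1-\nu})\le Mr)\to1$.
\end{proposition}

\begin{proof}
Choose $P$ and $\epsilon$ with $(1+2\epsilon)t<t_P$, and then $M$ with $\delta:=\Phi((1+2\epsilon)t,M)-1>0$. The function $\Phi$ decreases in time and increases in size. By scaling, $L_N(S)>Mr$ therefore implies $W(S)\ge N^{-1}e^{(1+\delta)r}=N^\delta$. By Lemma~\ref{lem:stop}, we have $L_N(S)\le Mr$ and $D(S)<\eta$ with probability tending to one. On this event $S=T$, by right-continuity. We conclude with \eqref{bath}, as $\eta$ can be taken arbitrarily small.
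\end{proof}

\subsection{Runaway growth}
Let $\delta\in(0,1)$, $\rho>0$, let $z_0>J$ be an integer, and put $g_j:=(1-\delta)b_jc_{0,j}$. Let $Z$ be the Markov chain started at $1$ with the following transitions. From $z<z_0$ it jumps to $z+1$ at rate $\rho$. From $z\ge z_0$ it jumps to $z+j$ at rate $g_jz^\nu$, for $j\le J$. Its explosion time $\vartheta$ is almost surely finite, because $\nu>1$.

\begin{lemma}\label{lem:Z}
As $s\to0$, $-\log\PP(\vartheta\le s)\sim\big(t_*/((1-\delta)s)\big)^{1/(\nu-1)}$.
\end{lemma}

\begin{proof}
For $\lambda>0$, define the decreasing function $p_\lambda$ by $(1-\delta)z^\nu h(p_\lambda(z))=\lambda$. Then $p_\lambda(z)=p_1(z\lambda^{-1/\nu})$ and
\[
\int_0^\infty p_\lambda(z)\,dz=A\lambda^{1/\nu},\qquad A:=\int_0^\infty\big((1-\delta)h(p)\big)^{-1/\nu}dp .
\]
Put $\psi(z):=\exp(-\int_z^\infty p_\lambda)$. For $z\ge z_0$ and $j\le J$,
\[
\frac{\psi(z+j)}{\psi(z)}\le e^{jp_\lambda(z)}\le\frac{\psi(z-J+j)}{\psi(z-J)} .
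\]
For the chain started at $z_0$ and stopped above any finite level, $e^{-\lambda s}\psi(Z_s)$ is thus a bounded supermartingale and $e^{-\lambda s}\psi(Z_s-J)$ a bounded submartingale. As $\psi(\infty)=1$, we get $\psi(z_0-J)\le\EE_{z_0}e^{-\lambda\vartheta}\le\psi(z_0)$. Now $\int_0^{z_0}p_\lambda=o(\lambda^{1/\nu})$ as $\lambda\to\infty$, and the first $z_0-1$ steps contribute the factor $(\rho/(\rho+\lambda))^{z_0-1}$. Hence
\[
-\log\EE\,e^{-\lambda\vartheta}\sim A\lambda^{1/\nu}\quad\text{as }\lambda\to\infty .
\]
De Bruijn's Tauberian theorem \cite[Theorem~4.12.9]{BGT} states that, for a positive random variable, this is equivalent to
\[
-\log\PP(\vartheta\le s)\sim(\nu-1)(A/\nu)^{\nu/(\nu-1)}s^{-1/(\nu-1)}\quad\text{as }s\to0,
\]
which is the claim.
\end{proof}

\begin{proposition}\label{prop:late}
If $t>t_*$ and $M>0$, then $\PP(L_N(tr^{1-\nu})>Mr)\to1$.
\end{proposition}

\begin{proof}
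Choose $\delta$ with $(1-\delta)t>t_*$, and define $T$ and $S$ as above with $P=\epsilon=1$. Mark $n:=\lfloor N/r\rfloor$ of the initial particles, and call a cluster marked if it contains one of them. Let $N\hat c_j$ be the number of unmarked clusters of size $j$. By \eqref{bath}, $\hat c_j\ge c_{0,j}-\eta-1/r$ before $S$. We can thus fix $\eta$ small and $z_0>J$ large so that, for large $N$ and before $S$,
\begin{equation}\label{supply}
\hat c_j\ge\frac{c_{0,j}}2,\qquad K(x,j)\hat c_j\ge\Big(1-\frac\delta2\Big)b_jc_{0,j}\,x^\nu,\qquad j\le J,\ x\ge z_0 .
\end{equation}
By Assumption~\ref{ass:pow}(iii), we can then fix $\rho>0$ with
\[
\rho\le\frac\delta2\sum_jb_jc_{0,j}\qquad\text{and}\qquad\rho x\le\frac12\sum_jK(x,j)c_{0,j}\quad\text{for }x<z_0 .
\]

We attach to each marked particle a counter, initially equal to $1$. The construction will preserve the property that \emph{the counters in a cluster add up to at most its size} up to time $S$. A marked cluster of size $x$ absorbs an unmarked cluster of size $j\le J$ at rate $K(x,j)\hat c_j$. By independent randomisation, we assign a portion $g_jz^\nu$ of this rate to each of its counters with value $z\ge z_0$. This is possible by \eqref{supply}, because $\sum z^\nu\le x^\nu$ and such counters occur only if $x\ge z_0$. The unassigned rate, summed over $j$, is at least $\rho x$. So we can also assign a rate $\rho$ to each of the at most $x$ counters with value below $z_0$. When an absorption assigned to a counter occurs, that counter increases by $j$ in the first case and by $1$ in the second. These transitions, and all other mergers, preserve the stated property. After $S$, the counters evolve on their own with the rates of $Z$.

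No two counters jump together, and each has at all times the jump intensities of $Z$. Up to the first explosion, they are therefore $n$ independent copies of $Z$. If $L_N(T)\le Mr$ and $D(S)<\eta$, then $S=T$ and no counter has exploded by time $T$. Hence
\[
\PP(L_N(T)\le Mr)\le\PP(D(S)\ge\eta)+\exp\big(-n\,\PP(\vartheta\le T)\big).
\]
By Lemma~\ref{lem:Z}, $\PP(\vartheta\le T)=N^{-\iota+o(1)}$ with $\iota=(t_*/((1-\delta)t))^{1/(\nu-1)}<1$. Together with Lemma~\ref{lem:stop}, this shows that both terms tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Proposition~\ref{prop:early} gives (a) and the lower bounds in (b) and (c). For the upper bounds, let $t>t_*$, $M\ge2$, $\alpha<1$, and condition on the state at time $T=tr^{1-\nu}$. By Proposition~\ref{prop:late} we may suppose that $L_N(T)>Mr$.

The largest cluster absorbs clusters of size $j\le r$ at a rate at least $\kappa L_N^\nu c_j^N$. Each such event lowers $L_N^{1-\nu}$ by at least $(\nu-1)j(2L_N)^{-\nu}$. As long as $\mu_r^N<\alpha$, the positive process $L_N^{1-\nu}$ therefore has drift at most $-\kappa(\nu-1)2^{-\nu}(1-\alpha)$. The conditional mean of $(\zeta_N(r,\alpha)-T)_+$ is thus at most $C(Mr)^{1-\nu}$, with $C$ independent of $M$. For $\epsilon>0$, we obtain
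\[
\limsup_{N\to\infty}\PP\big(r^{\nu-1}\zeta_N(r,\alpha)>t+\epsilon\big)\le CM^{1-\nu}/\epsilon ,
\]
and (b) follows as $M\to\infty$. In case (c), all other clusters can be used in this computation, so the same bound on the drift holds as long as $L_N<\alpha N$. Finally, after $\Theta_N(1/2)$, each remaining cluster is absorbed at a rate at least $\kappa2^{-\nu}N^{\nu-1}$. A time $\epsilon r^{1-\nu}$ later, the expected mass outside the largest cluster is at most $N\exp(-\kappa2^{-\nu}\epsilon(N/r)^{\nu-1})\to0$. This covers $\alpha=1$.
\end{proof}

\section{The critical sol state}\label{sec:sol}

From now on $\mathcal V=\{1,2,\dots\}$, and $K$ is as in Theorem~\ref{thm:sol}.

\subsection{Complete gelation after $\Tg$}

\begin{lemma}\label{lem:compact}
Along a sequence $N\to\infty$, choose sample paths in $G_N$ and times $t_N\to t_\infty<\infty$. Suppose that $\epsilon_R:=\limsup_N\mu^N_R(t_N)$ tends to zero as $R\to\infty$. Then there is a mass-conserving solution $c$ on $[0,t_\infty]$ starting from $c_0$ such that, along a subsequence, $c_i^N(\min\{t,t_N\})\to c_i(\min\{t,t_\infty\})$ uniformly in $t$, for each $i$.
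\end{lemma}

\begin{proof}
Multiplying \eqref{mart} by $i$ and summing over $i\le R$ gives
\[
\int_0^{t_N}\sum_{i\le R<j}K(i,j)\pi_{i,j}\,ds\le\mu_R^N(t_N)+R^2N^{-1/4}.
\]
Let $Q_R$ be the coagulation operator with kernel $K\chi_{\{i,j\le R\}}$. For $i\le R$, it follows that
\[
\limsup_N\sup_{t\le t_N}\Big|c_i^N(t)-c_{0,i}-\int_0^tQ_R(c^N)_i\,ds\Big|\le\epsilon_R .
\]
The integrand is bounded in terms of $R$ only. The paths are thus asymptotically equicontinuous, and the Arzel\`a--Ascoli theorem with a diagonal argument provides a continuous limit $c$. It satisfies
\[
\Big|c_i(t)-c_{0,i}-\int_0^tQ_R(c)_i\,ds\Big|\le\epsilon_R,\qquad1-\epsilon_R\le\sum_{i\le R}ic_i(t)\le1 .
\]
We let $R\to\infty$, using monotone convergence in the loss term.
\end{proof}

The next lemma is a hitting time estimate of the kind used in \cite{Jeon98,Rez}.

\begin{lemma}\label{lem:abrupt}
For $R\ge1$ and $\alpha,\eta\in(0,1)$,
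\[
\limsup_{N\to\infty}\EE\big(\Theta_N(\alpha)-\zeta_N(R,\eta)\big)_+\le\frac4{\kappa\eta^2R}.
\]
\end{lemma}

\begin{proof}
At time $\zeta_N(R,\eta)$, mark the clusters larger than $R$, and let mergers pass on the mark. There are at most $N/R$ marked clusters, and their total mass $V$ is at least $\eta N$. As long as $L_N<\eta N/2$, they merge with each other at a total rate at least $\kappa V(V-L_N)/(2N)\ge\kappa\eta^2N/4$. This stage has mean duration at most $4/(\kappa\eta^2R)$. Afterwards, and until $\Theta_N(\alpha)$, the drift of $L_N$ is at least $\kappa(1-\alpha)a(\eta N/2)$. Since $L_N\le N$ and $\ell$ is unbounded, the mean duration of this second stage tends to zero.
\end{proof}

\begin{proposition}\label{prop:after}
For $\alpha\in(0,1)$, $t>\Tg$ and $\epsilon>0$, $\PP(\Theta_N(\alpha)>t+\epsilon)\to0$.
\end{proposition}

\begin{proof}
Suppose that these probabilities exceed some $\delta>0$ along a subsequence. For $l\ge2$, choose $R_l\ge1$ with $4l^2/(\kappa\epsilon R_l)\le\delta2^{-l}$. By Lemma~\ref{lem:abrupt} and Markov's inequality,
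\[
\limsup_N\PP\big(\Theta_N(\alpha)>t+\epsilon,\ \mu^N_{R_l}(t)\ge1/l\big)\le\delta2^{-l}.
\]
In view of \eqref{GN}, for each $n$ there are $N\ge n$ and a path in $G_N$ with $\mu^N_{R_l}(t)<1/l$ for $2\le l\le n$. Lemma~\ref{lem:compact} then yields a mass-conserving solution on $[0,t]$, which contradicts $t>\Tg$.
\end{proof}

\subsection{Absence of earlier gelation}
Let $\tau>0$. By Lemma~\ref{lem:char}(b), the bound \eqref{up} holds with $b_+=ka$ and $q=2$. We say that a solution $c$ starting from $c_0$ is \emph{controlled on $[0,T]$} if there are $\Lambda>0$, $\sigma_1>\Lambda T$ and a weight admissible on $[0,\sigma_1]$ such that
\[
\sup_{t\le T}\sum_i\beta(\Lambda t,i)c_i(t)<\Lambda .
\]

\begin{proposition}\label{prop:control}
If $c$ is controlled on $[0,T]$, then it is the only solution starting from $c_0$ on any interval $[0,T']\subset[0,T]$. Moreover, $L_N(T)/N\to0$ and $\sup_{[0,T]}|c_i^N-c_i|\to0$ in probability, for each $i$.
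\end{proposition}

\begin{proof}
By \eqref{WR}, $\sum_iw(\Lambda T,i)c_i(t)$ is bounded on $[0,T]$. Suppose that another solution agrees with $c$ up to a time $t_0<T'$. We apply Lemma~\ref{lem:apriori} from time $t_0$ with $\sigma_0=\Lambda T$, and then Lemma~\ref{lem:stab} with $\sigma_0=(\Lambda T+\sigma_1)/2$. This shows that the two solutions agree a little longer, and uniqueness follows by continuity.

Put $B_N(t):=\sum_i\beta(\Lambda t,i)c^N_i(t)$ and $W_N(t):=\sum_iw(\Lambda t,i)c_i^N(t)$. Let $S_N$ be the minimum of $T$ and the first time at which $B_N\ge\Lambda$. By \eqref{drift} and Lemma~\ref{lem:key}, $W_N$ stopped at $S_N$ is a supermartingale. So, for $\lambda>0$, the event $G_N\cap\{W_N(S_N)\le\lambda\}$ has probability at least $1-C/\lambda-o(1)$.

Take any sequence of paths in these events, and a subsequence with $S_N\to t_\infty$. Since $i^2\le Cw(\sigma_1,i)$, Lemma~\ref{lem:compact} applies with $t_N=S_N$, and the limit is $c$ by uniqueness. By \eqref{betaw}, the sizes above $R$ contribute at most $C_0\lambda/R$ to $B_N(S_N)$. Hence
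\[
B_N(S_N)\to\sum_i\beta(\Lambda t_\infty,i)c_i(t_\infty)<\Lambda .
\]
This forces $S_N=T$ for large $N$, and then $L_N(T)^2\le C\lambda N$. As the paths were arbitrary, both convergences hold uniformly on these events. We finally let $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $c$ be a mass-conserving solution on $[0,T']$ starting from $c_0$. Then $M_2(c(t))\le1/(\kappa(T'-t))$ for $t<T'$. Under \eqref{reg}, $c$ is controlled on $[0,T]$ for every $T<T'$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We use the Laplace transform, as is classical for the kernel $xy$. For $\lambda>0$, let $\psi(s,x):=1-e^{-\lambda(T'-s)x}$ and $V:=\sum_xx\psi c_x$. Since $\tilde\psi(x,y)=-\psi(x)\psi(y)$, $K\ge\kappa xy$ and $M_1(c)=1$, inequality \eqref{sub} gives
\[
\frac d{ds}\sum_x\psi c_x\le-\lambda(1-V)-\frac\kappa2V^2\le-\lambda+\frac{\lambda^2}{2\kappa}.
\]
Integrating over $(t,T')$ and putting $z=\lambda(T'-t)$, we find
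\[
\sum_x(e^{-zx}-1+zx)c_x(t)\le\frac{z^2}{2\kappa(T'-t)} .
\]
Dividing by $z^2$ and letting $z\to0$ proves the first claim, by Fatou's lemma.

\emph{Step 2.} Assume \eqref{reg} and fix $T<T''<T'$. By Step 1, there is $R_0$ with $\sum_{y\le R_0}yc_y\ge1/2$ on $[0,T'']$. So Lemma~\ref{lem:transport} applies with $v=\kappa/2$ and any $R\ge R_0$. With $\sigma:=v(T''-T)$, it gives
\[
\sum_x\Big(\frac xR-1\Big)_+c_x(t)\le\sum_x\Big(\frac x{X(\sigma,R)}-1\Big)_+c_x(t+T''-T),\qquad t\le T .
\]
We integrate over $R>R_0$ against $d\big(X(\sigma,R)^2\big)$. Since $\int_0^\infty(x/\xi-1)_+\,d(\xi^2)=x^2$,
\[
\sum_{x\ge2R_0}\big[X(\sigma,x/2)^2-X(\sigma,R_0)^2\big]c_x(t)\le\sup_{[0,T'']}M_2(c).
\]
By \eqref{Xlow}, $\sum_xx^2e^{2\sigma\ell(x/2)}c_x(t)$ is bounded on $[0,T]$. As \eqref{reg} implies $\ell(1+x)\le C\ell(x/2)$, there is $\epsilon>0$ such that
\[
B:=\sup_{t\le T}\sum_yy\,b_+(y)\,e^{\epsilon\ell(1+y)}c_y(t)<\infty .
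\]

\emph{Step 3.} Take $\theta=1$ in the weight, and fix $C_1$ with $yb_+(y)\le C_1y^3$ for $y\ge1$. For every $\gamma$ we have $\sum_iw(0,i)c_{0,i}\le W_*:=e^{1+J}(2+J)^m$. Set
\[
\Lambda:=e^m(B+C_1W_*)+1,\qquad\sigma_1:=\Lambda T+1,
\]
and only then choose $\gamma\in(0,1)$ with $(1-\gamma)\epsilon\ge6\gamma\sigma_1$. The weight is admissible by Lemma~\ref{lem:adm}. We claim that
\begin{equation}\label{split}
\beta(\sigma,y)\le e^m\big[yb_+(y)e^{\epsilon\ell(1+y)}+C_1w(\sigma,y)\big],\qquad0\le\sigma\le\sigma_1,\ y\ge1 .
\end{equation}
Since $yI'\le\gamma Y^\gamma+m$, this is clear if $\gamma Y^\gamma\le\epsilon\ell(1+y)$. It also holds if $Y\ge\sqrt y$, for then $y^3\le(1+Y)^m$. In the remaining case, \eqref{Xlow} gives $\sqrt y>Y\ge ye^{-\sigma_1\ell(1+y)}$, so that
\[
(1-\gamma)Y^\gamma\ge\frac{(1-\gamma)\epsilon}\gamma\,\ell(1+y)\ge\frac{(1-\gamma)\epsilon}{2\gamma\sigma_1}\log y\ge3\log y .
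\]
Thus $y^3e^{\gamma Y^\gamma}\le w$, and \eqref{split} is proved.

By \eqref{split}, the bracket in \eqref{WR} with $\sigma_0=0$ is at most $e^mC_1(W_R-W_*)-1$. Hence $W_R\le W_*$ on $[0,T]$ for all $R$. Using \eqref{split} again, we obtain $\sum_i\beta(\Lambda t,i)c_i(t)\le\Lambda-1$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
If $\tau=0$, then $\Tg=0$ by Theorem~\ref{thm:crit}(a), and Proposition~\ref{prop:after} gives (a).

If $\tau>0$, then $\Tg>0$ by Theorem~\ref{thm:crit}(b), and $\Tg\le1/\kappa$ by Lemma~\ref{lem:regular}, since $M_2(c_0)\ge1$. By Lemma~\ref{lem:apriori} and \eqref{betaw}, the local solution is controlled on some interval $[0,T_0]$. Propositions~\ref{prop:after} and~\ref{prop:control} then give the bounds in (b). The last assertion of (b) follows from Lemma~\ref{lem:abrupt}, because $\zeta_N(R,\alpha')\le\Theta_N(\alpha')$ for each $R$ and large $N$, and $\alpha,\alpha'$ may be exchanged.

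Under \eqref{reg}, Lemma~\ref{lem:regular} provides a controlled solution on $[0,T]$ for every $T<\Tg$, and the same two propositions give (c).

Finally, after $\Theta_N(1/2)$, each remaining cluster joins the largest one at a rate at least $\kappa\ell(N/2)/2$. A time $\epsilon$ later, the expected mass outside the largest cluster is at most $Ne^{-\epsilon\kappa\ell(N/2)/2}$. This tends to zero if $\ell(x)/\log x\to\infty$, which settles the case $\alpha=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~J. Aldous, \emph{Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists}, Bernoulli, 5 (1999), pp.~3--48.

\bibitem{AIM} L.~Andreis, T.~Iyer, and E.~Magnanini, \emph{Gelation in cluster coagulation processes}, arXiv:2308.10232.

\bibitem{BallCarr} J.~M. Ball and J.~Carr, \emph{The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation}, J. Stat. Phys., 61 (1990), pp.~203--234.

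\bibitem{BCSZ} R.~C. Ball, C.~Connaughton, T.~H.~M. Stein, and O.~Zaboronski, \emph{Instantaneous gelation in Smoluchowski's coagulation equation revisited}, Phys. Rev. E, 84 (2011), 011111.

\bibitem{BLL} J.~Banasiak, W.~Lamb, and Ph.~Lauren\c{c}ot, \emph{Analytic Methods for Coagulation-Fragmentation Models}, CRC Press, 2019.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CdC} J.~Carr and F.~P. da~Costa, \emph{Instantaneous gelation in coagulation dynamics}, Z. Angew. Math. Phys., 43 (1992), pp.~974--983.

\bibitem{CNV} I.~Cristian, B.~Niethammer, and J.~J.~L. Vel\'azquez, \emph{A note on instantaneous gelation for coagulation kernels vanishing on the diagonal}, arXiv:2506.11573.

\bibitem{FK} J.~Feng and T.~G. Kurtz, \emph{Large Deviations for Stochastic Processes}, American Mathematical Society, 2006.

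\bibitem{GLS} A.~K. Giri, Ph.~Lauren\c{c}ot, and S.~Si, \emph{Well-posedness of the growth-coagulation equation with singular kernels}, arXiv preprint, August 2024.

\bibitem{Jeon98} I.~Jeon, \emph{Existence of gelling solutions for coagulation-fragmentation equations}, Comm. Math. Phys., 194 (1998), pp.~541--567.

\bibitem{Jeon99} I.~Jeon, \emph{Spouge's conjecture on complete and instantaneous gelation}, J. Stat. Phys., 96 (1999), pp.~1049--1070.

\bibitem{KS} A.~B. Kostinski and R.~A. Shaw, \emph{Fluctuations and luck in droplet growth by coalescence}, Bull. Amer. Meteor. Soc., 86 (2005), pp.~235--244.

\bibitem{MG} L.~Malyshkin and J.~Goodman, \emph{The timescale of runaway stochastic coagulation}, Icarus, 150 (2001), pp.~314--322; arXiv:astro-ph/0004070.

\bibitem{Nishida} T.~Nishida, \emph{A note on a theorem of Nirenberg}, J. Differential Geom., 12 (1977), pp.~629--633.

\bibitem{Norris} J.~R. Norris, \emph{Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent}, Ann. Appl. Probab., 9 (1999), pp.~78--109.

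\bibitem{Rez} F.~Rezakhanlou, \emph{Gelation for Marcus--Lushnikov process}, Ann. Probab., 41 (2013), pp.~1806--1830.

\bibitem{vanDongen} P.~G.~J. van Dongen, \emph{On the possible occurrence of instantaneous gelation in Smoluchowski's coagulation equation}, J. Phys. A, 20 (1987), pp.~1889--1904.

\bibitem{Wilkinson} M.~Wilkinson, \emph{Large deviation analysis of rapid onset of rain showers}, Phys. Rev. Lett., 116 (2016), 018501.

\end{thebibliography}

\end{document}
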